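\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\bm{L}}
\newcommand{\mm}{\bm{\mu}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Super Weil--Petersson volumes in large genus with arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em Abstract.} Stanford and Witten introduced super Weil--Petersson volumes in their study of JT supergravity. Their prediction for the large genus behaviour of these volumes was extended by Griguolo, Papalini, Russo and Seminara to a conjecture for any number of boundaries of arbitrary lengths. It was recently verified for a fixed number of boundaries of total length $o(\sqrt{g})$. We prove the conjecture with no restriction on the number of boundaries or on their lengths, and with the optimal relative error $O(1/g)$. The result holds for each coefficient of the volume polynomial. More generally, it holds for every hard edge spectral curve whose recursion kernel has non-negative coefficients, with an error bound that does not depend on the curve.

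\tableofcontents

\section{Introduction}

In their work on Jackiw--Teitelboim (JT) supergravity, Stanford and Witten derived a recursion for the volumes of moduli spaces of super hyperbolic surfaces with genus $g$ and $n$ Neveu--Schwarz boundaries of lengths $\LL = (L_1, \ldots, L_n)$~\cite{SW}. Up to a sign and a power of 2, these {\em super Weil--Petersson volumes} are the polynomials
\[
V_{g,n}(\LL) = \int_{\overline{\mathcal M}_{g,n}} \Theta_{g,n} \exp \bigg( 2\pi^2 \kappa_1 + \frac12 \sum_{i=1}^n L_i^2 \psi_i \bigg),
\]
where $\Theta_{g,n}$ is Norbury's class~\cite{Nor20,Nor23}. Throughout, we assume that $g, n \geq 1$ and write $\chi = 2g-2+n$.

Non-perturbative effects in the dual matrix model suggest how these volumes grow with the genus. Stanford and Witten made such a prediction for one boundary~\cite{SW}. Griguolo, Papalini, Russo and Seminara used resurgence to extend it to any number of boundaries of arbitrary lengths~\cite{GPRS}. In the normalisation above, the conjecture is that $V_{g,n}(\LL)$ is asymptotic as $g \to \infty$ to the polynomial
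\begin{equation} \label{eq:U}
U_{g,n}(\LL) = \frac{(\chi-1)!}{2^{2g-1} \pi} \Res_{z=0} \bigg( \frac{2\pi}{\sin (2\pi z)} \bigg)^{\chi} \prod_{i=1}^n \frac{\sinh (L_i z)}{L_i} \, \frac{\dd z}{z}.
\end{equation}
The agreement is already visible in low genus. For instance, the ratios of corresponding coefficients in the following two polynomials are approximately $0.920$, $0.928$ and $0.929$.
\[
V_{3,1}(L) = \frac{15}{8192} L^4 + \frac{63\pi^2}{512} L^2 + \frac{681\pi^4}{512} \qquad \qquad U_{3,1}(L) = \frac{1}{160\pi} L^4 + \frac{5\pi}{12} L^2 + \frac{9\pi^3}{2}
\]

We prove the conjecture in a form that allows $n$, as well as the lengths, to depend on $g$ in any way.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that for all $g, n \geq 1$ and all $L_1, \ldots, L_n \geq 0$,
\[
\max \Big( \frac{\pi}{4}, \, 1 - \frac{C}{g} \Big) \leq \frac{V_{g,n}(\LL)}{U_{g,n}(\LL)} \leq 1 + \frac{C}{g}.
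\]
The same bounds hold for the ratio of the coefficients of $L_1^{2d_1} \cdots L_n^{2d_n}$, whenever $d_1 + \cdots + d_n \leq g-1$.
\end{theorem}

The constant $\frac{\pi}{4}$ is attained in genus one. The order of the error is also optimal, since the ratio of the leading coefficients for $n=1$ is $1 - \frac{1}{4g} + O(g^{-2})$. Evaluating the residue leads to an elementary formula with the same range of validity. Here and below, expressions at $L_i = 0$ are defined by continuity.

\begin{theorem} \label{thm:saddle}
For $g \geq 2$, $n \geq 1$ and $L_1, \ldots, L_n \geq 0$, define $\rho \in (0, \frac14)$ and $\Delta > 0$ by
\[
2\pi\chi \cot (2\pi\rho) = \sum_{i=1}^n L_i \coth (L_i \rho) \qquad \text{and} \qquad \Delta = \frac{4\pi^2\chi}{\sin^2 (2\pi\rho)} - \sum_{i=1}^n \frac{L_i^2}{\sinh^2 (L_i\rho)}.
\]
Then, with an absolute implied constant,
\[
V_{g,n}(\LL) = \frac{(\chi-1)!}{4^{g-1} \pi \rho \sqrt{2\pi\Delta}} \bigg( \frac{2\pi}{\sin (2\pi\rho)} \bigg)^{\chi} \prod_{i=1}^n \frac{\sinh (L_i\rho)}{L_i} \, \Big( 1 + O \Big( \frac1g \Big) \Big).
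\]
\end{theorem}

The super volumes are produced by topological recursion on the spectral curve $x = \frac12 z^2$ and $y = \frac{1}{z} \cos(2\pi z)$~\cite{Nor20}. The only feature of the cosine used in the proof of Theorem~\ref{thm:main} is that its reciprocal has non-negative Taylor coefficients. We therefore consider any formal series
\[
c(z) = \sum_{k=0}^\infty c_k z^{2k}, \qquad \text{with } c_0 = 1 \text{ and } c_k \geq 0,
\]
which we call a {\em positive kernel}, and the hard edge spectral curve $x = \frac12 z^2$ and $y = \frac{1}{z \, c(z)}$. We also allow the initial value $\frac18$ of the recursion to be replaced by a complex number $\alpha = \frac{1-4\nu^2}{8}$. The resulting coefficients $W_g(\mm)$ are indexed by tuples $\mm = (\mu_1, \ldots, \mu_n)$ of odd positive integers and are defined in Section~\ref{subsec:recursion}. Write $|\mm| = \mu_1 + \cdots + \mu_n$ and put
\[
A(z) = \int_0^z \frac{\dd w}{c(w)} \qquad \text{and} \qquad \overline{W}_g(\mm) = \frac{(\chi-1)!}{2^{2g-1} \pi} \Res_{z=0} \frac{z^{|\mm|}}{A(z)^{\chi}} \, \frac{\dd z}{z}.
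\]

\begin{theorem} \label{thm:universal}
For each $\alpha_0 > 0$, there is a constant $C$ such that
\[
\big| W_g(\mm) - \cos(\pi\nu) \, \overline{W}_g(\mm) \big| \leq \frac{C}{g} \, \overline{W}_g(\mm)
\]
for every positive kernel, every $|\alpha| \leq \alpha_0$, and all $g$, $n$ and $\mm$.
\end{theorem}

The closest earlier results are the following. Huang obtained large genus expansions for the super volumes with $n$ fixed, up to an undetermined constant~\cite{Hua}. Huang, Liu and Xu recently determined this constant and proved the conjecture for fixed boundary lengths and for fixed exponents $d_1, \ldots, d_n$~\cite{HLX}. Their formula remains uniform for total length $o(\sqrt g)$, and they exhibit an obstruction at the scale $\sqrt g$. Corollary~\ref{cor:crossover} below describes the transition at that scale, jointly in the number of boundaries and their lengths. At the other extreme, the coefficients with $d_1 + \cdots + d_n = g-1$ do not involve $\kappa_1$ and are known as Br\'{e}zin--Gross--Witten numbers. Their uniform asymptotics, which is the case $c = 1$ and $\nu = 0$ of Theorem~\ref{thm:universal}, is due to Guo, Norbury, Yang and Zagier~\cite{GNYZ}. For ordinary Weil--Petersson volumes, see the work of Mirzakhani and Zograf~\cite{MZ} and the recent papers~\cite{LX,Wan}.

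Our proof starts from the observation that $\overline{W}_g(\mm)$ solves the linear part of the recursion exactly. After dividing by it, the linear part becomes the transition operator of a Markov chain. The use of a random walk to analyse Virasoro constraints in large genus goes back to Aggarwal~\cite{Agg} and was adapted to Br\'{e}zin--Gross--Witten numbers in~\cite{GNYZ}. A related method for linear recurrences was developed by Elvey Price, Fang, Louf and Wallner~\cite{EFLW}. The difficulty here is to control the $\kappa$-classes, whose degree may be as large as $g-1$. We show that the chain lowers this degree at a rate that is bounded below independently of the kernel. An explicit barrier function then reduces the problem to the known one-point numbers without $\kappa$-classes.

Section~\ref{sec:background} recalls the recursion and the results that we quote. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:universal}. In Section~\ref{sec:volumes}, we deduce Theorems~\ref{thm:main} and~\ref{thm:saddle} and extend the asymptotics to volumes with Ramond punctures.

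\section{Background} \label{sec:background}

\subsection{The Stanford--Witten recursion} \label{subsec:recursion}

Fix a positive kernel $c(z)$ and $\alpha \in \mathbb{C}$. The numbers $W_g(\mm)$ are defined as follows.

\begin{itemize}
\item {\em Base cases.} Set $W_0(\mm) = 0$ for all $\mm$. Set $W_1(1) = \alpha$ and $W_1(\mu_1) = 0$ for $\mu_1 > 1$.

\item {\em Recursion.} Let $S = \{2, \ldots, n\}$ and $\ell_k = \mu_1 - 1 + 2k$, and let $\mm_I$ be the subtuple indexed by $I \subseteq S$. For $\chi \geq 2$, set
\begin{align} \label{eq:recursion}
W_g(\mu_1, \mm_S) = \sum_{k=0}^\infty c_k \Bigg[ &\sum_{j \in S} \mu_j \, W_g(\mu_j + \ell_k, \mm_{S \setminus \{j\}}) + \frac12 \sum_{a+b = \ell_k} W_{g-1}(a, b, \mm_S) \notag \\
&+ \frac12 \sum_{a+b = \ell_k} \sum_{\substack{g_1+g_2 = g \\ I \sqcup J = S}} W_{g_1}(a, \mm_I) \, W_{g_2}(b, \mm_J) \Bigg],
\end{align}
where $a$ and $b$ range over odd positive integers.
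\end{itemize}

By induction, $W_g(\mm) = 0$ for $|\mm| > \chi$, so all of the sums are finite. For $c(z) = 1/\cos(2\pi z)$, equation~\eqref{eq:recursion} is the Stanford--Witten recursion written in terms of coefficients. Its relation to intersection numbers is given by the following result.

\begin{theorem}[Norbury~\cite{Nor20}; Chidambaram, Garcia-Failde and Giacchetto~\cite{CGG}] \label{thm:SW}
For $c(z) = 1/\cos(2\pi z)$ and $\alpha = \frac18$, we have
\begin{equation} \label{eq:VW}
V_{g,n}(\LL) = \sum_{\mm} W_g(\mm) \prod_{i=1}^n \frac{L_i^{\mu_i-1}}{\mu_i!}.
\end{equation}
\end{theorem}

\subsection{Br\'{e}zin--Gross--Witten numbers}

Write $B_g(\mm)$ for $W_g(\mm)$ in the case $c = 1$. Equation~\eqref{eq:recursion} then expresses the Virasoro constraints for the generalised Br\'{e}zin--Gross--Witten tau function with parameter $\nu$. We require two facts about it, which read as follows in our normalisation.

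\begin{theorem}[Alexandrov~\cite{Ale}; Bertola and Ruzza~\cite{BR}; Dubrovin, Yang and Zagier~\cite{DYZ}] \label{thm:BGW}
The numbers $B_g(\mm)$ are symmetric in $\mu_1, \ldots, \mu_n$, and
\[
B_g(2g-1) = \frac{(2g-3)!!}{2^g \, g!} \prod_{j=0}^{g-1} \Big( \big( j + \tfrac12 \big)^2 - \nu^2 \Big).
\]
\end{theorem}

The symmetry passes to any kernel by the usual translation of the times of the tau function.

\begin{lemma} \label{lem:symmetry}
The numbers $W_g(\mm)$ are symmetric in $\mu_1, \ldots, \mu_n$.
\end{lemma}

\begin{proof}
Write $1/c(z) = 1 - \sum_{k \geq 1} (2k+1) a_k z^{2k}$ and consider the finite sums
\[
\widetilde{W}_g(\mm) = \sum_{j=0}^\infty \frac{1}{j!} \sum_{k_1, \ldots, k_j \geq 1} a_{k_1} \cdots a_{k_j} \, B_g(\mm, 2k_1+1, \ldots, 2k_j+1).
\]
These are symmetric and satisfy the base cases. For $\chi \geq 2$, apply the recursion for $B_g$ to each summand. Moving to the left side the terms in which $\mu_1$ is joined to one of the appended parts shows that
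\[
\widetilde{W}_g(\mu_1, \mm_S) - \sum_{k \geq 1} (2k+1) a_k \widetilde{W}_g(\mu_1 + 2k, \mm_S)
\]
is the $k=0$ bracket of equation~\eqref{eq:recursion}, with $\widetilde{W}$ in place of $W$. Now replace $\mu_1$ by $\mu_1 + 2i$, multiply by $c_i$, and sum over $i \geq 0$. We find that $\widetilde{W}$ satisfies equation~\eqref{eq:recursion}, so $\widetilde{W} = W$.
\end{proof}

\section{Asymptotics for positive kernels} \label{sec:proof}

This section is devoted to Theorem~\ref{thm:universal}. Both $W_g(\mm)$ and $\overline{W}_g(\mm)$ are polynomials in $c_1, c_2, \ldots$, so by continuity we may assume that $c_1 > 0$. The letter $C$ denotes a constant that depends only on $\alpha_0$ and may change from line to line.

A {\em state} is a pair $s = (g; \mm)$, where $g \geq 1$ and $\mm$ is a non-empty multiset of odd positive integers with $|\mm| \leq \chi$. By Lemma~\ref{lem:symmetry}, we may always take $\mu_1$ to be a smallest part. To a state, we associate the integers
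\[
h = |\mm|, \qquad m = \frac{\chi - h}{2}, \qquad p = \# \{ i \mid \mu_i = 1 \}, \qquad h_k = h - 1 + 2k.
\]
For the super volumes, $m$ is the power of $\kappa_1$. The inequality $h \geq n + 2(n-p)$ gives
\begin{equation} \label{eq:count}
n - p + m \leq g-1.
\end{equation}
We always have $\chi \geq g$, and we will often separate the following two cases.
\begin{equation} \label{eq:cases}
n < g \quad \Rightarrow \quad \chi \leq 3g \qquad \qquad \qquad n \geq g \quad \Rightarrow \quad p \geq 1 \text{ and } h \geq n \geq \chi/3
\end{equation}

\subsection{The linear terms as a Markov chain}

Let $Z(t) = t + \cdots$ be the compositional inverse of $A(z)$. It is odd and satisfies $Z' = c(Z)$, so all of its odd coefficients are positive. (It is the exponential generating function for a variety of increasing trees~\cite{BFS}.) For $h \geq 1$, define
\[
v(\chi, h) = \frac{\chi!}{h} \, [t^{\chi}] \, Z(t)^h,
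\]
and set $v(\chi, 0) = 0$. Then $v(\chi,h) > 0$ for every state and $v(\chi,\chi) = (\chi-1)!$. Lagrange inversion gives
\begin{equation} \label{eq:lagrange}
\overline{W}_g(\mm) = \frac{2}{\pi} \, 4^{-g} \, v(\chi, h).
\end{equation}
The identity $(Z^h)' = h Z^{h-1} c(Z)$ gives
\begin{equation} \label{eq:v}
v(\chi, h) = \sum_{k=0}^m c_k \, h_k \, v(\chi-1, h_k), \qquad \text{for } \chi \geq 2 \text{ and } h \geq 1.
\end{equation}
Hence, the numbers
\[
q_k = \frac{c_k \, h_k \, v(\chi-1, h_k)}{v(\chi, h)}, \qquad \text{for } 0 \leq k \leq m,
\]
form a probability distribution.

We define a random step from a state with $\chi \geq 2$. First choose $k$ with probability $q_k$. Then perform one of the following moves.
\begin{itemize}
\item {\em Join.} For each $j \in S$, with probability $\mu_j / h_k$, move to $(g; \mu_j + \ell_k, \mm_{S \setminus \{j\}})$.
\item {\em Cut.} For each ordered pair of odd positive integers with $a + b = \ell_k$, with probability $2/h_k$, move to $(g-1; a, b, \mm_S)$.
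\end{itemize}
These probabilities sum to 1, since $h_k = \ell_k + |\mm_S|$. In genus one, equation~\eqref{eq:count} forces $\ell_k = 0$, so no cut occurs. Every move sends $(\chi, h, m)$ to $(\chi-1, h_k, m-k)$. For a function $F$ on states, let $PF(s)$ be its expected value after one step from $s$.

Now normalise the coefficients by setting
\[
R(s) = \frac{W_g(\mm)}{4^{-g} \, v(\chi, h)}.
\]
Equation~\eqref{eq:recursion} becomes
\begin{equation} \label{eq:RPQ}
R(s) = PR(s) + Q(s),
\end{equation}
where $Q(s)$ is the contribution of the quadratic terms, divided by $4^{-g} v(\chi,h)$. In genus one, we have $Q = 0$ and $R = 4\alpha$. By equation~\eqref{eq:lagrange}, our aim is to prove that
\begin{equation} \label{eq:aim}
|R(s) - K| \leq \frac{C}{g}, \qquad \text{where } K = \frac{2}{\pi} \cos(\pi\nu).
\end{equation}

The next lemma contains all that we need to know about the distribution of $k$.

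\begin{lemma} \label{lem:rate}
For a state with $m \geq 1$, the probability that $k \geq 1$ satisfies
\[
\frac{2m+1}{\chi} \leq 1 - q_0 \leq \frac{3m}{\chi}.
\]
For any state with $h \geq 2$, we have $v(\chi-1, h-1) \leq v(\chi, h)/(\chi-1)$.
\end{lemma}

\begin{proof}
Expand $[t^\chi] Z^h$ as a weighted sum over compositions of $\chi$ into $h$ odd parts. Since $[t] Z = 1$, the quantity
\[
\chi q_0 = \frac{h \, [t^{\chi-1}] Z^{h-1}}{[t^\chi] Z^h}
\]
is the weighted average of the number of parts equal to 1. For $\chi = h + 2m$ with $m \geq 1$, this number lies between $h-m$ and $h-1$, which proves the first claim. For the second, the ratio $v(\chi-1,h-1)/v(\chi,h)$ equals $q_0/(h-1)$. This is at most $1/\chi$ for $m \geq 1$ and equal to $1/(\chi-1)$ for $m = 0$.
\end{proof}

\subsection{The quadratic terms}

In a quadratic term of equation~\eqref{eq:recursion}, the two factors have parameters
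\[
\chi_1 = 2g_1 - 1 + |I|, \qquad h_1 = a + |\mm_I|, \qquad \chi_2 = 2g_2 - 1 + |J|, \qquad h_2 = b + |\mm_J|.
\]
These satisfy $\chi_1 + \chi_2 = \chi - 1$ and $h_1 + h_2 = h_k$. For $1 \leq g_1 \leq g/2$ and $g_2 = g - g_1$, put
\[
\Omega_{g_1}(s) = \frac{1}{v(\chi,h)} \sum_{k=0}^m c_k \sum_{I \sqcup J = S} \, \sum_{a+b = \ell_k} v(\chi_1, h_1) \, v(\chi_2, h_2).
\]
Let $\Omega^\circ_{g_1}(s)$ be the same sum, except that we omit the terms with $I = \emptyset$ when $g_1 = 1$. We will measure errors against the function
\[
\varepsilon(s) = \frac{\one_{p \geq 1}}{\chi^2} + \frac{m^2}{\chi^4} + \frac{1}{h^2 \chi}.
\]
Since $h \leq \chi$, we have $\chi^{-3} \leq h^{-1}\chi^{-2} \leq \varepsilon(s)$.

\begin{lemma} \label{lem:quadratic}
For every state with $g \geq 2$, we have
\[
\Omega_{g_1}(s) \leq \frac{C \, 4^{-g_1}}{h\chi} \qquad \text{and} \qquad \Omega^\circ_{g_1}(s) \leq C \, 4^{-g_1} \, \varepsilon(s).
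\]
\end{lemma}

\begin{proof}
Fix $k$ and $I$. A composition has at most one initial segment with sum $\chi_1$, so
\[
\sum_{h_1 + h_2 = h_k} [t^{\chi_1}] Z^{h_1} \cdot [t^{\chi_2}] Z^{h_2} \leq [t^{\chi-1}] Z^{h_k}.
\]
Only terms with $\ell_k \geq 2$ occur, and for these we have $h_k \geq h/2$. Therefore,
\[
\frac{1}{h_1 h_2} = \frac{1}{h_k} \Big( \frac{1}{h_1} + \frac{1}{h_2} \Big) \leq \frac{2}{h} \Big( \frac{1}{|I|+1} + \frac{1}{|J|+1} \Big).
\]
Let $\eta$ be the probability that $\ell_k \geq 2$. Using $\chi_1! \, \chi_2! / \chi! = \int_0^1 x^{\chi_1} (1-x)^{\chi_2} \, \dd x$, we obtain
\begin{equation} \label{eq:omega}
\Omega_{g_1}(s) \leq \frac{2 \eta \chi}{h} \int_0^1 x^{2g_1-1} (1-x)^{2g_2-1} H(x) \, \dd x,
\end{equation}
where the binomial theorem gives
\[
H(x) = \sum_{I \sqcup J = S} x^{|I|} (1-x)^{|J|} \Big( \frac{1}{|I|+1} + \frac{1}{|J|+1} \Big) \leq \min \Big( 2, \, \frac{1}{n x (1-x)} \Big).
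\]
Since $x(1-x) \leq \frac14$ and $g_1 \leq g_2$, we also have
\begin{equation} \label{eq:beta}
x^{2g_1-2} (1-x)^{2g_2-2} \leq 4^{1-g_1} \, x^{g_1-1} (1-x)^{g/2-1}.
\end{equation}

Suppose that $n \geq g$. Then $\mu_1 = 1$, so $\eta = 1 - q_0 \leq 3g/\chi$ by Lemma~\ref{lem:rate}. The second bound on $H$ and equation~\eqref{eq:beta} show that the integral in equation~\eqref{eq:omega} is at most $C 4^{-g_1}/(ng)$. By equation~\eqref{eq:cases}, it follows that $\Omega_{g_1}(s) \leq C 4^{-g_1} \chi^{-2}$. This implies both claims, since $p \geq 1$.

Now suppose that $n < g$, and use $\eta \leq 1$ and $H \leq 2$. The integral is at most $C 4^{-g_1} g^{-2}$, which gives the first claim. For $g_1 \geq 2$, it is at most $C 4^{-g_1} g^{-4}$. This is immediate for $g_1 = 2$ and follows from equation~\eqref{eq:beta} for $g_1 \geq 3$. So $\Omega_{g_1}(s) \leq C 4^{-g_1} \chi^{-3}$ for $g_1 \geq 2$.

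It remains to bound $\Omega_1^\circ(s)$ for $n < g$. When $g_1 = 1$, the factor $v(\chi_1, h_1)$ vanishes unless all parts of $\mm_I$ equal 1. The non-empty sets $I$ with this property contribute at most $2px$ to $H(x)$. Hence, $\Omega_1^\circ(s) \leq C \chi p/(h g^3) \leq C \one_{p \geq 1} \chi^{-2}$, since $p \leq h$.
\end{proof}

A rough bound on $R$ will suffice for the factor of smaller genus. Let $M_g$ be the maximum of 1 and the supremum of $|R(s)|$ over all states of genus at most $g$, all positive kernels with $c_1 > 0$, and all $|\alpha| \leq \alpha_0$.

\begin{lemma} \label{lem:apriori}
We have $M_g \leq C \, 2^g$.
\end{lemma}

\begin{proof}
The value $M_1$ is finite. For $g \geq 2$, Lemma~\ref{lem:quadratic} and $h \geq n$ give
\[
|Q(s)| \leq \frac{C}{n(2g-2+n)} \sum_{1 \leq j \leq g/2} 4^{-j} M_j M_{g-j}.
\]
A cut lowers the genus, while a join preserves the genus and lowers $n$ by one. So equation~\eqref{eq:RPQ} and induction on $n$ give
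\begin{equation} \label{eq:M}
M_g \leq M_{g-1} + \delta_g \sum_{1 \leq j \leq g/2} 4^{-j} M_j M_{g-j}, \qquad \text{where } \delta_g = \sum_{n=1}^\infty \frac{C}{n(2g-2+n)} \to 0.
\end{equation}
In particular, $M_g \leq C \max_{0<j<g} M_j M_{g-j}$, so that $C M_g \leq (C M_1)^g$. Thus, $\Lambda = \limsup M_g^{1/g}$ is finite.

Suppose that $\Lambda > 1$ and choose $\lambda > 1$ with $\lambda < \Lambda < 2\lambda$. Then $M_j \leq C (2\lambda)^j$ for all $j$. By equation~\eqref{eq:M}, the numbers $b_g = M_g / \lambda^g$ satisfy
\[
b_g \leq \big( \lambda^{-1} + C \delta_g \big) \max_{j < g} b_j.
\]
The factor in parentheses is eventually less than 1, so the sequence $b_g$ is bounded. This contradicts $\lambda < \Lambda$. Hence, $\Lambda \leq 1$ and the lemma follows.
\end{proof}

The terms omitted from $\Omega_1^\circ$ are too large to be treated as errors, so we cancel them with a correction. Define
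\[
T(s) = \frac{v(\chi-1, h-1)}{v(\chi, h)} \qquad \text{and} \qquad E(s) = R(s) - K + 4 \alpha K \, T(s).
\]
Lemma~\ref{lem:rate} gives $0 \leq T(s) \leq 2/\chi$, so it suffices to prove that $|E(s)| \leq C/g$. Call a state {\em terminal} if $n = 1$ and $m = 0$.

\begin{lemma} \label{lem:terminal}
For a terminal state, we have $|E(s)| \leq C g^{-2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apriori}, we may assume that $g$ is large. Theorem~\ref{thm:BGW}, the reflection formula and Stirling's formula give
\begin{equation} \label{eq:terminal}
R(s) = K \, \frac{\Gamma(g + \frac12 + \nu) \, \Gamma(g + \frac12 - \nu)}{\Gamma(g) \, \Gamma(g+1)} = K \Big( 1 - \frac{2\alpha}{g} + O(g^{-2}) \Big).
\end{equation}
The result follows, since $T(s) = 1/(2g-2)$.
\end{proof}

\begin{proposition} \label{prop:defect}
Let $s$ be a state with $g \geq 6$. For $0 \leq k \leq m$ with $\ell_k \geq 2$, let $s_k$ be the state $(g-1; \ell_k - 1, \mm_S)$. Let $E^*$ be the maximum of $|E|$ over states that have genus at least $g/2$ and a smaller value of $\chi$ than $s$. Then
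\[
|E(s) - PE(s)| \leq C (1 + E^*) \, \varepsilon(s) + \frac{C}{h\chi} \max_k |E(s_k)|,
\]
where an empty maximum is zero.
\end{proposition}

\begin{proof}
For $h_k \geq 1$, put $D_k = c_k \, v(\chi-2, h_k-1)/v(\chi,h)$. Write $Q = Q' + Q''$, where $Q'$ consists of the terms with a factor $W_1(1)$. Then
\[
Q'(s) = 4\alpha \sum_{k \,:\, \ell_k \geq 2} D_k \, R(s_k) \qquad \text{and} \qquad \sum_{k \,:\, \ell_k \geq 2} D_k \leq \Omega_1(s) \leq \frac{C}{h\chi}.
\]
In each remaining term, we bound the normalised factor of smaller genus by $M_{g_1}$ and the other by $C + E^*$. Lemmas~\ref{lem:quadratic} and~\ref{lem:apriori} then give $|Q''(s)| \leq C(1 + E^*) \varepsilon(s)$. By equation~\eqref{eq:RPQ},
\[
E - PE = Q' + Q'' - 4 \alpha K (PT - T).
\]
If $h = 1$, then $\varepsilon(s) \geq 1/\chi$, and the claim follows from $|PT - T| \leq C/\chi$ and $|R(s_k)| \leq C + |E(s_k)|$.

Suppose that $h \geq 2$. The definition of the step gives $PT(s) = \sum_k h_k D_k$. Equation~\eqref{eq:v} applied to $v(\chi-1,h-1)$ gives $T(s) = \sum_k (h_k - 1) D_k$. Therefore,
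\[
Q' - 4 \alpha K (PT - T) = 4\alpha \sum_{k \,:\, \ell_k \geq 2} D_k \big( R(s_k) - K \big) - 4 \alpha K \, \one_{p \geq 1} D_0.
\]
We have $|R(s_k) - K| \leq |E(s_k)| + C/\chi$. We also have $D_0 \leq C\chi^{-2}$, trivially for $h = 2$ and by two applications of Lemma~\ref{lem:rate} for $h \geq 3$. These bounds give the result.
\end{proof}

\subsection{A barrier function}

We now construct a function of size $O(1/g)$ whose expected decrease in one step is at least $\frac12 \varepsilon(s)$. It has three main pieces, which account for the parts equal to 1, the number of other parts, and the value of $m$. For states with $g \geq 3$, put
\[
\Phi_1 = \frac{1}{\chi - p} - \frac{1}{\chi}, \qquad \Phi_2 = \frac{f(n-p+m)}{g^3}, \qquad \Phi_3 = \frac{6m}{(\chi)_2} + \frac{m(m-1)}{(\chi)_3} + \frac{1}{h\chi} - \frac{1}{\chi^2}.
\]
Here, $(\chi)_j = \chi(\chi-1) \cdots (\chi-j+1)$, while $f(0) = f(1) = 0$ and $f(j) = j$ for $j \geq 2$. All three functions are non-negative, and $\Phi_3$ vanishes when $m = 0$.

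\begin{lemma} \label{lem:phi3}
For a state with $g \geq 4$ and $m \geq 1$, we have
\[
\Phi_3 - P\Phi_3 \geq \frac{m^2}{\chi^4} + \frac{1}{4h^2\chi}.
\]
\end{lemma}

\begin{proof}
Let $m'$ and $h'$ be the values of $m$ and $h$ after one step. If $k \geq 1$, then $m' \leq m-1$ and $h' \geq h+1$. So Lemma~\ref{lem:rate} gives
\[
\mathbb{E}[m'] \leq \frac{m(\chi-2) - 1}{\chi}, \qquad \mathbb{E}[m'(m'-1)] \leq m(m-1) \, \frac{\chi-4}{\chi}, \qquad \mathbb{E} \Big[ \frac{1}{h'} \Big] \leq \frac{\chi+2}{\chi(h+1)}.
\]
The first two terms of $\Phi_3$ therefore decrease in expectation by at least $6/(\chi)_3$ and $m(m-1)/(\chi)_4$. The third decreases in expectation by at least
\[
\frac{1}{\chi} \bigg( \frac{1}{h(h+1)} - \frac{3}{(\chi-1)(h+1)} \bigg) \geq \frac{1}{\chi} \bigg( \frac{1}{2h(h+1)} - \frac{9}{2(\chi-1)^2} \bigg) \geq \frac{1}{4h^2\chi} - \frac{5}{(\chi)_3},
\]
where we have used $3xy \leq \frac12 x^2 + \frac92 y^2$. The term $-\chi^{-2}$ also decreases. Adding these bounds and using $m \leq \chi$ completes the proof.
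\end{proof}

\begin{proposition} \label{prop:barrier}
There are absolute constants $\beta, \gamma \geq 1$ such that $\Phi = g^{-2} + \Phi_1 + \beta\Phi_2 + \gamma\Phi_3$ has the following properties.
\begin{enumerate}
\item[(a)] For $g \geq 3$, we have $\displaystyle \frac{1}{g^2} \leq \Phi(s) \leq C \Big( \frac{1}{g^2} + \frac{p}{g\chi} + \frac{m}{\chi^2} \Big) \leq \frac{C}{g}$.
\item[(b)] For $g \geq 6$, the states $s_k$ of Proposition~\ref{prop:defect} satisfy $\displaystyle \frac{\Phi(s_k)}{h\chi} \leq \frac{C}{\sqrt{g}} \, \varepsilon(s)$.
\item[(c)] For every non-terminal state whose genus exceeds an absolute constant, $\Phi(s) - P\Phi(s) \geq \frac12 \varepsilon(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) hold for any fixed $\beta$ and $\gamma$. Part (a) follows from equation~\eqref{eq:count}, the bound $\chi - p \geq 2g-2$, and the identity $\frac{1}{h\chi} - \frac{1}{\chi^2} = \frac{2m}{h\chi^2}$.

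For part (b), the state $s_k$ has at most $p+1$ parts equal to 1 and its value of $m$ is no larger than that of $s$. So part (a) gives
\[
\frac{\Phi(s_k)}{h\chi} \leq C \Big( \frac{1}{g^2 h \chi} + \frac{p}{g h \chi^2} + \frac{m}{h\chi^3} \Big).
\]
The first summand is at most $3\varepsilon(s)/g$ in each of the cases of equation~\eqref{eq:cases}. The second is at most $\varepsilon(s)/g$, since $p \leq h$. The third satisfies
\[
\frac{m}{h\chi^3} = \frac{1}{\sqrt{\chi}} \cdot \frac{m}{\chi^2} \cdot \frac{1}{h\sqrt{\chi}} \leq \frac{\varepsilon(s)}{2\sqrt{\chi}}.
\]

For part (c), the constants $C$ will be independent of $\beta$ and $\gamma$. Let $\xi$ be the probability that the step is a cut. Let $\xi_1$ be the probability that it is a cut with $a = 1$ or $b = 1$. Given $k$, the latter event has probability at most $8/h$, so $\xi_1 \leq 8/h$.

If $p \geq 1$, then $\mu_1 = 1$. In this case, the quantity $\chi - p = 2g - 2 + (n-p)$ decreases only in a cut with $a=1$ or $b=1$, and then by at most 2. If $p = 0$, then $\Phi_1$ is zero and remains so unless such a cut occurs. Either way,
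\begin{equation} \label{eq:phi1}
\Phi_1 - P\Phi_1 \geq \frac{\one_{p \geq 1}}{\chi^2} - \frac{C \xi_1}{g^2}.
\end{equation}
A join never increases $n-p+m$, since it can only increase $n-p$ when $k \geq 1$, and then by one. A cut increases $n-p+m$ by at most one. Using equation~\eqref{eq:count}, it follows that each of $g^{-2}$ and $\Phi_2$ increases in expectation by at most $C\xi g^{-3}$. Hence,
\begin{equation} \label{eq:drift}
\Phi - P\Phi \geq \frac{\one_{p \geq 1}}{\chi^2} - \frac{C\xi_1}{g^2} - \frac{C\beta\xi}{g^3} + \gamma \, (\Phi_3 - P\Phi_3).
\end{equation}
We distinguish four cases. In the first two, we have $h = \chi$ and $\Phi_3 = P\Phi_3 = 0$.

\begin{itemize}
\item {\em Case $m = 0$ and $p \geq 1$.} Here, $k = 0$ and $\ell_k = 0$, so $\xi = \xi_1 = 0$. Equation~\eqref{eq:drift} gives $\Phi - P\Phi \geq \chi^{-2} \geq \frac12 \varepsilon(s)$.

\item {\em Case $m = 0$ and $p = 0$.} Since $s$ is not terminal, we have $n \geq 2$. Since $\mu_1$ is a smallest part, we have $\xi = \frac{\mu_1 - 1}{\chi - 1} \leq \frac1n$. The value $f(n)$ becomes $f(n-1)$ after a join and at most $f(n+1)$ after a cut. Its expected decrease is thus at least $\frac12$ for $n = 2$ and at least $\frac13$ for $n \geq 3$. So for large $g$,
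\[
\Phi_2 - P\Phi_2 \geq \frac{1}{3g^3} - \frac{n+1}{n} \Big( \frac{1}{(g-1)^3} - \frac{1}{g^3} \Big) \geq \frac{1}{4g^3}.
\]
Together with equation~\eqref{eq:phi1} and $\xi_1 \leq 8/g$, this gives $\Phi - P\Phi \geq (\beta/4 - C) g^{-3}$. We fix $\beta$ so that this is at least $g^{-3} \geq \chi^{-3} = \varepsilon(s)$.

\item {\em Case $m \geq 1$ and $n < g$.} Since $h \leq \chi \leq 3g$, the two negative terms in equation~\eqref{eq:drift} have total size at most $C\beta/(h^2\chi)$. By Lemma~\ref{lem:phi3}, we can fix $\gamma \geq 4$ so that $\Phi - P\Phi \geq \varepsilon(s)$.

\item {\em Case $m \geq 1$ and $n \geq g$.} Here, $\mu_1 = 1$ and $h \geq \chi/3$. A cut requires $k \geq 1$ and then has conditional probability $2k/h_k \leq 2m/h$. So Lemma~\ref{lem:rate} gives
\[
\xi_1 \leq \frac{3m}{\chi} \cdot \frac{8}{h} \leq \frac{Cg}{\chi^2} \qquad \text{and} \qquad \xi \leq \frac{3m}{\chi} \cdot \frac{2m}{h} \leq \frac{Cg^2}{\chi^2}.
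\]
The two negative terms in equation~\eqref{eq:drift} have total size at most $C\beta/(g\chi^2)$, which is at most $\frac12 \chi^{-2}$ for large $g$. Lemma~\ref{lem:phi3} now gives $\Phi - P\Phi \geq \frac12 \varepsilon(s)$. \qedhere
\end{itemize}
\end{proof}

We can now compare $E$ with the barrier.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We show by induction on $\chi$ that
\begin{equation} \label{eq:claim}
|E(s)| \leq N \Phi(s) \qquad \text{for all states with } g \geq 3,
\end{equation}
where $N$ depends only on $\alpha_0$ and is chosen below.

Suppose that $s$ has genus $g \geq 6$ and that equation~\eqref{eq:claim} holds for smaller values of $\chi$. Proposition~\ref{prop:barrier}(a) gives $E^* \leq CN/g$. So Propositions~\ref{prop:defect} and~\ref{prop:barrier}(b) give
\[
|E(s)| \leq N \, P\Phi(s) + C_1 \Big( 1 + \frac{N}{\sqrt g} \Big) \varepsilon(s),
\]
where $C_1$ depends on $\alpha_0$ but not on $N$. Choose $g_0 \geq 6$ so that $C_1 \leq \frac14 \sqrt{g_0}$ and Proposition~\ref{prop:barrier}(c) holds for $g \geq g_0$. Then choose $N \geq 4C_1$ so that equation~\eqref{eq:claim} holds for all terminal states and for all states with $g < g_0$. This is possible by Lemmas~\ref{lem:apriori} and~\ref{lem:terminal}, since $\Phi \geq g^{-2}$. For any other state, we obtain
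\[
|E(s)| \leq N \, P\Phi(s) + \frac{N}{2} \varepsilon(s) \leq N \Phi(s),
\]
which completes the induction.

It follows from Proposition~\ref{prop:barrier}(a) that $|E(s)| \leq C/g$ for $g \geq 3$, and Lemma~\ref{lem:apriori} covers $g \leq 2$. Since $T(s) \leq 2/\chi$, this proves equation~\eqref{eq:aim}.
\end{proof}

\section{Super Weil--Petersson volumes} \label{sec:volumes}

We now take $c(z) = 1/\cos(2\pi z)$. This is a positive kernel by the product formula for the cosine, and we have $A(z) = \frac{1}{2\pi} \sin(2\pi z)$.

\subsection{Arbitrary boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expanding the hyperbolic sines in equation~\eqref{eq:U} gives
\begin{equation} \label{eq:UW}
U_{g,n}(\LL) = \sum_{\mm} \overline{W}_g(\mm) \prod_{i=1}^n \frac{L_i^{\mu_i-1}}{\mu_i!}.
\end{equation}
Put $\mu_i = 2d_i+1$, so that $|\mm| \leq \chi$ is equivalent to $d_1 + \cdots + d_n \leq g-1$. By Theorem~\ref{thm:SW}, the ratio of corresponding coefficients is $W_g(\mm)/\overline{W}_g(\mm) = \frac{\pi}{2} R(s)$, with $\alpha = \frac18$. Theorem~\ref{thm:universal} shows that this differs from 1 by at most $C/g$. Moreover, all $W_g(\mm)$ are non-negative, so $Q \geq 0$. Equation~\eqref{eq:RPQ} and induction then give $R(s) \geq 4\alpha = \frac12$, so the ratio is at least $\frac{\pi}{4}$. Multiplying by the non-negative monomials and summing proves the bounds for the volumes.
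\end{proof}

The optimality of the error term, stated in the introduction, is equation~\eqref{eq:terminal} with $\alpha = \frac18$. To evaluate $U_{g,n}(\LL)$, we interpret the residue as a probability.

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
The residue in equation~\eqref{eq:U} is $[w^{g-1}] G(w)$, where
\[
G(z^2) = \bigg( \frac{2\pi z}{\sin(2\pi z)} \bigg)^{\chi} \prod_{i=1}^n \frac{\sinh(L_i z)}{L_i z} = \prod_{j=1}^\infty \bigg[ \Big( 1 - \frac{4z^2}{j^2} \Big)^{-\chi} \prod_{i=1}^n \Big( 1 + \frac{L_i^2 z^2}{\pi^2 j^2} \Big) \bigg].
\]
For $0 < \rho \leq \frac14$, let $X$ be the random variable with probability generating function $G(\rho^2 w)/G(\rho^2)$. The product expresses $X$ as a sum of independent Bernoulli variables and geometric variables with ratio at most $\frac14$. Its mean is given by
\[
2 \, \mathbb{E}[X] = \chi \big( 1 - 2\pi\rho \cot(2\pi\rho) \big) + \sum_{i=1}^n \big( L_i \rho \coth(L_i\rho) - 1 \big).
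\]
This is strictly increasing in $\rho$, tends to 0 as $\rho \to 0$, and is at least $\chi > 2g-2$ at $\rho = \frac14$. So there is a unique $\rho \in (0, \frac14)$ with $\mathbb{E}[X] = g-1$, and this condition is the equation in the theorem. Differentiating shows that the variance at this point is $\sigma^2 = \frac14 \rho^2 \Delta$.

The variance of a geometric variable is at least its mean. With $x = L_i\rho$, the $i$th hyperbolic sine contributes $\frac12 (x \coth x - 1)$ to the mean and $\frac14 (x \coth x - x^2/\sinh^2 x)$ to the variance. Since $x \leq \sinh x$, it follows that $\sigma^2 \geq \frac12 (g-1)$.

Let $Y$ be one of the independent summands and let $\varphi(\theta)$ be its characteristic function. Taking the upper sign in the Bernoulli case and the lower sign in the geometric case, we have
\[
|\varphi(\theta)|^2 = \big( 1 \mp 4 \Var(Y) \sin^2 \tfrac{\theta}{2} \big)^{\pm 1} \qquad \text{and} \qquad (\log \varphi)''(\theta) = -\Var(Y) \, e^{\mathrm{i}\theta} \varphi(\theta)^{\mp 2}.
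\]
Since $\Var(Y) \leq \frac49$, the first identity gives $|\mathbb{E}[e^{\mathrm{i}\theta X}]| \leq e^{-\delta\sigma^2\theta^2}$ for $|\theta| \leq \pi$, with an absolute $\delta > 0$. The second shows that the third and fourth derivatives of $\log\varphi$ are $O(\Var(Y))$ for $|\theta| \leq \frac{\pi}{2}$. The cubic Taylor term is purely imaginary. So summing over $Y$ gives, for $|\theta| \leq \sigma^{-2/3}$,
\[
\operatorname{Re} \mathbb{E} \big[ e^{\mathrm{i}\theta(X - g + 1)} \big] = e^{-\sigma^2\theta^2/2} \big( 1 + O(\sigma^2\theta^4 + \sigma^4\theta^6) \big).
\]
On the rest of $[-\pi,\pi]$, the left side has size at most $\exp(-\delta\sigma^{2/3})$. Fourier inversion now yields
\[
[w^{g-1}] G(w) = \frac{G(\rho^2)}{\rho^{2g-2}} \, \mathbb{P}(X = g-1) = \frac{G(\rho^2)}{\rho^{2g-2}} \cdot \frac{1 + O(\sigma^{-2})}{\sigma\sqrt{2\pi}}.
\]
Substituting into equation~\eqref{eq:U} and applying Theorem~\ref{thm:main} completes the proof.
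\end{proof}

\subsection{The transition at scale \texorpdfstring{$\sqrt g$}{root g}}

Theorem~\ref{thm:saddle} shows how the asymptotics for fixed boundaries ceases to hold. The relevant parameter is
\[
\mathcal{L} = \sum_{i=1}^n L_i \coth(L_i/4),
\]
which is comparable to $n + L_1 + \cdots + L_n$.

\begin{corollary} \label{cor:crossover}
If $g \to \infty$ with $\mathcal{L} = o(g^{2/3})$, then
\[
V_{g,n}(\LL) \sim \frac{1}{\pi^{9/2}} \, \frac{(2g-3+n)! \, \pi^{2g+n}}{2^n \sqrt{g}} \, \exp \Big( -\frac{\mathcal{L}^2}{16\pi^2 g} \Big) \prod_{i=1}^n \frac{\sinh(L_i/4)}{L_i/4}.
\]
\end{corollary}

\begin{proof}
Put $F(z) = -\chi \log \sin(2\pi z) + \sum_i \log (\sinh(L_i z)/L_i)$, so that $F'(\rho) = 0$ and $F''(\rho) = \Delta$. We have $F'(\frac14) = \mathcal{L}$ and $4n \leq \mathcal{L}$. For $\frac18 \leq z \leq \frac14$, we have
\[
F''(z) = 8\pi^2 g + O \big( \mathcal{L} + g (z - \tfrac14)^2 \big).
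\]
It follows that
\[
\frac14 - \rho = \frac{\mathcal{L}}{8\pi^2 g} \Big( 1 + O \Big( \frac{\mathcal{L}}{g} \Big) \Big), \qquad \Delta \sim 8\pi^2 g, \qquad F(\rho) = F(\tfrac14) - \frac{\mathcal{L}^2}{16\pi^2 g} + O \Big( \frac{\mathcal{L}^3}{g^2} \Big).
\]
Now substitute these into Theorem~\ref{thm:saddle}.
\end{proof}

For fixed $n$ and total length $o(\sqrt g)$, the Gaussian factor tends to 1 and we recover the constant $\pi^{-9/2}$ of Huang, Liu and Xu~\cite{HLX}.

\subsection{Ramond punctures}

Take $\alpha = \frac18 + \frac12 u^2$ and define
\[
V^{(2r)}_{g,n}(\LL) = (2r)! \, [u^{2r}] \sum_{\mm} W_{g+r}(\mm) \prod_{i=1}^n \frac{L_i^{\mu_i-1}}{\mu_i!}.
\]
By work of Norbury~\cite{Nor24} and of Alexandrov and Norbury~\cite{AN}, these polynomials are, up to normalisation, the super volumes with $n$ Neveu--Schwarz boundaries and $2r$ Ramond punctures.

\begin{corollary}
For each fixed $r \geq 0$, uniformly in $n \geq 1$ and $L_1, \ldots, L_n \geq 0$, we have
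\[
V^{(2r)}_{g,n}(\LL) = \pi^{2r} \, U_{g+r,n}(\LL) \, \Big( 1 + O \Big( \frac1g \Big) \Big).
\]
\end{corollary}

\begin{proof}
Here, $\cos(\pi\nu) = \cosh(\pi u)$. Apply Theorem~\ref{thm:universal} in genus $g+r$ on the circle $|u| = 1$. Cauchy's estimate gives
\[
(2r)! \, [u^{2r}] \, W_{g+r}(\mm) = \big( \pi^{2r} + O(1/g) \big) \, \overline{W}_{g+r}(\mm),
\]
with an implied constant that depends only on $r$. The result follows from equation~\eqref{eq:UW}.
\end{proof}

\end{document}
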